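\documentclass[11pt,letterpaper]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\out}{\mathit{out}}
\begin{document}
\title{Locating Paths in Tries within Run-Bounded Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The r-index for tries of Prezza [SODA 2021] reports the pre-order identifiers of the $\occ$ nodes reached by a pattern of length $m$ in $O(m\log\sigma+\occ)$ time, on an alphabet of size $\sigma$. Besides $O(r)$ words, where $r$ is the number of runs in the XBW transform, it spends $2n+o(n)$ bits on the topology of the $n$ nodes. This term can be exponentially larger than $r$. We remove it. For every integer $k\ge1$ we give an index of $O(kr)$ words with query time $O(m\log\log_w\sigma+k(n/r)^{1/k}+\occ)$, where $w$ is the word size. Thus $O(r)$ words in total suffice, at the price of one additive term $(n/r)^\epsilon$ per query. With $O(r\log(n/r))$ words we keep the original query time. Unlike on strings, some additive term is necessary: in $r\log^{O(1)}n$ words, patterns of length at most two with one occurrence need $\Omega(\log n/\log\log n)$ time, and this is tight. Our main tool is a data structure for discrete interval exchanges. It also gives tree navigation on tries, and suffix array and text access on strings, in $O(r)$ words and $O(n^\epsilon)$ time.
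\end{abstract}

\section{Introduction}

Indexes for repetitive texts are often measured against the number $r$ of runs in the Burrows-Wheeler transform (BWT). The r-index of Gagie, Navarro and Prezza~\cite{GNP} counts and locates pattern occurrences in $O(r)$ words, and Nishimoto and Tabei~\cite{NT} reduced its query time to $O(m\log\log_w\sigma+\occ)$. On labeled trees the role of the BWT is played by the XBW transform (XBWT) of Ferragina et al.~\cite{XBW}. Prezza~\cite{Prezza} defined the runs of the XBWT of a trie and showed how to report the pre-order identifiers of the nodes reached by a pattern in $O(m\log\sigma+\occ)$ time and $O(r\log n)+2n+o(n)$ bits. The linear term pays for navigating the trie. He asked whether navigation is possible in $O(r)$ words and polylogarithmic time, which would bring the whole index down to $O(r)$ words. Since then, Gagie~\cite{Gagie} has given an index for Wheeler graphs with $O(r+\upsilon)$ words and $O((m+\occ)\log\log n)$ time, where on a trie $\upsilon$ is at least the number of leaves. Carfagna and Tosoni~\cite{CT} support counting within the high-order entropy of the trie plus $o(n)$ bits. None of these space bounds is of the form $r\log^{O(1)}n$, and the gap can be exponential: a complete binary trie that uses two new letters at each depth has $\Theta(n)$ leaves and $O(\log n)$ runs.

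\smallskip\noindent\textbf{Our Contributions}
We give locate indexes that do not store the topology. Our main result (Theorem~\ref{th:main}) is that, for every integer $k\ge1$,
\[
O(kr)\text{ words suffice for query time }O\big(m\log\log_w\sigma+k(n/r)^{1/k}+\occ\big).
\]
For constant $k$, this matches the space and time known for strings, up to an additive $(n/r)^{\epsilon}$ in the time. A second index (Theorem~\ref{th:same}) takes $O(r\log(n/r))$ words and has exactly the query time of~\cite{Prezza}. Together they show that the term $2n$ can be dropped from the main theorem of~\cite{Prezza} with no loss of speed. We also obtain a similar trade-off for all the navigation operations of~\cite{Prezza} (Theorem~\ref{th:nav}), and we prove that the query time for strings is unattainable on tries in $r\log^{O(1)}n$ words (Theorem~\ref{th:lower}).

The proof of the main result has two parts. We first show that the map sending each node to its pre-order successor, written in co-lexicographic ranks, just permutes $O(r)$ intervals. We then show how to find the position of a point on the cycle of any such \emph{interval exchange} in $O(kr)$ words. On strings this is suffix array access, for which regular sampling gives $O(n/r)$ time in $O(r)$ words, and Gagie et al.~\cite{GNP} give $O(\log(n/r))$ time in $O(r\log(n/r))$ words. We start from their hierarchy of blocks, which is related to block trees~\cite{BT}. Raising the arity of such a hierarchy normally increases its size. The new step is a packing argument showing that $O(r)$ pointers per level are enough at any arity.

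We do not reach $O(r)$ words and polylogarithmic time simultaneously. For navigation, this would give polylogarithmic random access to strings in $O(r)$ words (Appendix~\ref{app:access}), a problem that is open even for $n^{o(1)}$ time~\cite{DK}.

\section{Definitions}

We write $[N]=\{1,\dots,N\}$, and $\log x$ stands for $\log_2\max\{x,2\}$. Intervals are sets of integers. The model is the word RAM with $w=\Theta(\log n)$ bits per word. Query times are worst-case, and we do not optimize construction time.

Let $\mathcal T$ be a trie with $n\ge2$ nodes whose set of edge labels is $\Sigma=[\sigma]$. Children are ordered by label, and a node is identified with its pre-order number. Let $\hat u_1,\dots,\hat u_n$ be the nodes sorted by the co-lexicographic (right-to-left) order of the strings that lead to them from the root. We call $i$ the \emph{rank} of $\hat u_i$; the root has rank 1. Let $\out(i)$ be the set of labels leaving $\hat u_i$. The XBWT is the sequence $\out(1),\dots,\out(n)$. A \emph{$c$-run} is a maximal interval of ranks $i$ with $c\in\out(i)$, and $r$ is the total number of runs over all letters~\cite{Prezza}. Thus $\sigma\le r<n$. Each run has two ends, so the set
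\[
D=\{(i,c): 1\le i<n,\ c\text{ lies in exactly one of }\out(i),\ \out(i+1)\}
\]
has at most $2r$ elements.

A node is \emph{reached} by a pattern $P\in\Sigma^m$, $m\ge1$, if its string ends with $P$. A \emph{locate} query reports the $\occ$ nodes reached by $P$. For $0\le i\le n$, let
\[
g_c(i)=1+(\text{number of edges with label smaller than }c)+|\{j\in[i]:c\in\out(j)\}|.
\]
If $c\in\out(i)$, the $c$-child of $\hat u_i$ has rank $g_c(i)$. If the nodes reached by $P$ have ranks $(a,b]$, those reached by $Pc$ have ranks $(g_c(a),g_c(b)]$~\cite{XBW}. In particular, if two nodes of consecutive ranks both have a $c$-child, then these children have consecutive ranks.

An \emph{interval exchange}, or \emph{exchange}, is a permutation $f$ of $[N]$ together with a partition of $[N]$ into intervals, the \emph{pieces}, on each of which $f(x)-x$ is constant. The last point of a piece is a \emph{break}. All our exchanges are \emph{cyclic}, that is, they have a single cycle. The \emph{position array} $A_f$ is given by $A_f[f^{t}(1)]=t+1$ for $0\le t<N$. An interval $I\subseteq[N]$ is \emph{rigid for $t$ steps} if each of $I,f(I),\dots,f^{t-1}(I)$ lies within one piece. In that case $f^t$ is a translation on $I$.

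We use three known tools.
\begin{itemize}
\item \emph{Move structure}~\cite{NT}. The $d$ pieces of an exchange can be refined into $O(d)$ intervals and stored in $O(d)$ words so that, given $x$ and its interval, $f(x)$ and its interval are found in $O(1)$ time.
\item \emph{Rank}~\cite{BN}. A string of length $M\ge\sigma$ over $[\sigma]$ can be stored in $O(M)$ words so that the occurrences of a letter in a prefix are counted in $O(\log\log_w\sigma)$ time.
\item \emph{Predecessor}. For a set of $O(r)$ integers in $[n]$, the largest element not exceeding a query is found with $O(r)$ words in $O(\log\log n)$ time~\cite{Willard}. Binary search within $r$ equal buckets gives $O(\log(n/r))$ time in the same space.
\end{itemize}

\section{The Run-Length XBWT as an Interval Exchange}

Consider the balanced parentheses sequence of $\mathcal T$. Give the name $i$ to the opening parenthesis of $\hat u_i$ and the name $n+i$ to its closing parenthesis. The \emph{tour} $e$ is the cyclic permutation of $[2n]$ that maps the name of each parenthesis to the name of the next one, and the last to the first.

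\begin{lemma}\label{lem:tour}
The tour is an exchange with at most $5r+2$ pieces.
\end{lemma}
\begin{proof}
We count the \emph{exceptions}, that is, the names $x$ with $x=2n$ or $e(x+1)\ne e(x)+1$.

Let $i<n$ and $\out(i)=\out(i+1)$. If this set is empty, then $e(i)=n+i$ and $e(i+1)=n+i+1$. Otherwise, let $c$ be its smallest letter. Then $e(i)=g_c(i)$ and $e(i+1)=g_c(i)+1$. So at most $|D|+1$ opening parentheses are exceptions.

Now consider $n+i$. Set aside the root and the $r$ nodes whose incoming edge is the last of a run; the latter include $\hat u_n$. In all other cases, $\hat u_i$ and $\hat u_{i+1}$ are the $c$-children of $\hat u_p$ and $\hat u_{p+1}$ for some $p$ and $c$. Let $a$ and $b$ be the successors of $c$ in $\out(p)$ and $\out(p+1)$, with value $\infty$ if there is none. If $a=b=\infty$, then $n+i$ and $n+i+1$ are mapped to $n+p$ and $n+p+1$. If $a=b<\infty$, they are mapped to $g_a(p)$ and $g_a(p)+1$. If $a\ne b$, let $c'=\min\{a,b\}$. Then $(p,c')\in D$. This pair determines $i$, because $c$ is the letter preceding $c'$ in the one set among $\out(p),\out(p+1)$ that contains $c'$. So at most $1+r+|D|$ closing parentheses are exceptions. \qed
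\end{proof}

Two general facts take us from parentheses to nodes. The first is a discrete form of the classical fact that the first-return map of an exchange is an exchange (see~\cite{Rauzy}). For $x\in Z\subseteq[N]$, the \emph{return time} $t(x)$ is the least $t\ge1$ with $f^t(x)\in Z$. The \emph{first-return map} $x\mapsto f^{t(x)}(x)$ is a cyclic permutation of $Z$.

\begin{lemma}\label{lem:return}
Let $f$ have $d$ pieces, and let $Z$ be a union of $z$ disjoint intervals, called parts. Then $Z$ can be cut into at most $d+3z$ intervals, called \emph{strips}, with the following properties. On each strip $I$ the return time is a constant $t$, the strip is rigid for $t$ steps, and each of $I$ and $f^t(I)$ lies within one part.
\end{lemma}
\begin{proof}
Cut after $x\in Z$ if (i) $x$ ends a part, or (ii) one of $x,\dots,f^{t(x)-1}(x)$ is a break, or (iii) one of $f(x),\dots,f^{t(x)}(x)$ ends a part or immediately precedes a part. As $x$ ranges over $Z$, the sequences in (ii) partition $[N]$, and so do those in (iii). Hence there are at most $z+d+2z$ cuts. Suppose there is no cut after $x$. By (i), $x+1$ is in the same part. By (ii), $\{x,x+1\}$ is rigid for $t(x)$ steps. By (iii), the two points return at the same time and to the same part. \qed
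\end{proof}

The second fact is the relation between the maps LF and $\phi$ of the r-index~\cite{GNP}, stated for any exchange. The \emph{dual} $f^*$ is the cycle $A_f[1]\mapsto A_f[2]\mapsto\dots\mapsto A_f[N]\mapsto A_f[1]$. Since $A_f[1]=1$, its position array is the inverse of $A_f$.

\begin{lemma}\label{lem:dual}
If $f$ has $d$ pieces, then $f^*$ is an exchange with at most $d+2$ pieces.
\end{lemma}
\begin{proof}
Write $A=A_f$. For all but at most $d+2$ values $t=A[x]$, the point $x$ is not a break, $A[x]<N$, and $A[x+1]<N$. For these values,
\[
f^*(t+1)=f^*(A[f(x)])=A[f(x)+1]=A[f(x+1)]=A[x+1]+1=f^*(t)+1.
\]
Cutting after the remaining values gives the pieces. \qed
\end{proof}

Let $\psi$ be the first-return map of the tour to $[n]$. It visits the ranks in pre-order, so $A_\psi[i]=\hat u_i$. Its dual is the map $\phi(\hat u_i)=\hat u_{i+1}$ of~\cite{Prezza}, closed into a cycle. Lemmas~\ref{lem:tour}--\ref{lem:dual} give:

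\begin{corollary}\label{cor:phi}
Both $\psi$ and $\phi$ are exchanges with at most $5r+7$ pieces.
\end{corollary}

So $\phi$ can be evaluated without navigating the tree. It remains to compute $A_\psi$.

\subsection{Accessing the Position Array}

Fix a cyclic exchange $f$ of $[N]$ with at most $d\le N$ pieces, and an integer $\tau\ge2$. Let
\[
L=\max\{1,\lceil\log_\tau(N/d)\rceil\},\qquad \ell_j=\tau^{L-j}\quad(0\le j\le L).
\]
Cut $[N]$ from the left into \emph{cells of level $j$} of length $\ell_j$; the last may be shorter. Let $Z_0=[N]$. For $j\ge1$, let $Z_j$ be the union of the level-$j$ cells containing a point at distance at most $2\ell_j$ from $0$ or from a break. Every $Z_j$ has at most $5(d+1)$ cells, and we keep a record for each. A point of $Z_j$ will always come with a pointer to the record of its cell. At level 0 this pointer is obtained by a division.

A query moves along the cycle of $f$ from $Z_0$ to $Z_1$, then to $Z_2$, and so on. A \emph{jump} from $x$ to $f^t(x)$ has \emph{duration} $t$. For $\ell\ge1$, it is \emph{$\ell$-rigid} if $t=0$, or if $[x-\ell,x+\ell]$ is contained in $[N]$ and is rigid for $t$ steps. A composition of $\ell$-rigid jumps is $\ell$-rigid. No step of such a jump starts at a break, so its duration is less than $N$.

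The next lemma provides the pointers used in~\cite{GNP}.

\begin{lemma}\label{lem:shortcut}
For every cell $X$ of level $j\ge1$ there is a $t$ such that $f^t$ translates $X$ into $Z_j$, and the jump from $x$ to $f^t(x)$ is $\ell_j$-rigid for all $x\in X$.
\end{lemma}
\begin{proof}
Extend $X$ by $\ell_j$ points on each side to an interval $X^+$. If $X^+\not\subseteq[N]$, all points of $X$ are within $2\ell_j$ of $0$ or of the break $N$, and we take $t=0$. Otherwise take the largest $t$ such that $X^+$ is rigid for $t$ steps. Then $f^t(X^+)$ is a translate of $X^+$ that contains a break. All points of $f^t(X)$ are within $2\ell_j$ of that break. \qed
\end{proof}

The \emph{shortcut} of $X$ consists of $t$, the translation, and pointers to the at most two cells meeting $f^t(X)$. The set $Z_j$ contains up to $5(d+1)\tau$ cells of level $j+1$. We now show that only $O(d)$ of them need a shortcut.

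\begin{lemma}\label{lem:level}
For each $0\le j<L$ there is a structure of $O(d)$ words that, given $x\in Z_j$, returns the endpoint and duration of an $\ell_{j+1}$-rigid jump from $x$ into $Z_{j+1}$ in $O(\tau\log\tau)$ time.
\end{lemma}
\begin{proof}
Let $\ell=\ell_{j+1}$, and call the level-$(j+1)$ cells inside $Z_j$ \emph{subcells}. Let $F$ be the first-return map of $f$ to $Z_j$. Lemma~\ref{lem:return}, with the cells of $Z_j$ as parts, gives $O(d)$ strips. For a point $x$ we write $x_i=F^i(x)$.

Call $x$ \emph{deep} if $[x-\ell,x+\ell]$ lies in the strip of $x$. For deep $x$, the jump to $F(x)$ is $\ell$-rigid, and
\begin{equation}\label{eq:deep}
F(x+h)=F(x)+h\qquad\text{whenever }|h|\le\ell.
\end{equation}
Call $x$ \emph{free} if $x_0,\dots,x_{\tau-1}$ are deep and $|x_i-x_0|>\ell$ for $0<i<\tau$.

If $x$ is free, then $x_0,\dots,x_{\tau-1}$ are pairwise more than $\ell$ apart. Indeed, suppose $x_b=x_a+h$ with $0<a<b<\tau$ and $|h|\le\ell$. By~\eqref{eq:deep}, $F(x_{a-1}+h)=x_b$. As $F$ is injective, $x_{b-1}=x_{a-1}+h$. Repeating this gives $x_{b-a}=x_0+h$, a contradiction.

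\paragraph{\textbf{Marking.}}
Choose an inclusion-maximal set $R$ of free points such that the $\tau|R|$ points $y_i$, for $y\in R$ and $0\le i<\tau$, are pairwise more than $\ell$ apart. These points lie in different subcells, so $|R|\le5(d+1)$. We mark
\begin{enumerate}
\item every subcell containing a point that is not deep, and
\item every subcell meeting $[y_\tau-\ell,y_\tau+\ell]$ for some $y\in R$.
\end{enumerate}
There are at most four marks per strip and three per point of $R$, hence $O(d)$ in total.

The record of a cell of $Z_j$ holds two sorted lists. One contains its marked subcells with their shortcuts. The other contains its strips that have a deep point, each with its endpoints, return time, translation, and a pointer to the cell of its image. Each list has at most $\tau$ entries, and all lists together take $O(d)$ words. In $O(\log\tau)$ time we can therefore test whether a point is in a marked subcell and, if it is not, apply $F$ to it.

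\paragraph{\textbf{Query.}}
We compute $x_0,x_1,\dots$ and add up the return times. At the first point in a marked subcell we take the shortcut and stop. Unmarked points are deep, so all these jumps are $\ell$-rigid.

\paragraph{\textbf{Case 1}: $x$ is free.}
By the maximality of $R$, there are $y\in R$ and $i,i'<\tau$ with $|x_i-y_{i'}|\le\ell$. The points $y_{i'},\dots,y_{\tau-1}$ are deep, so~\eqref{eq:deep} gives $|x_{i+\tau-i'}-y_\tau|\le\ell$. Thus one of $x_0,\dots,x_{2\tau-1}$ is in a marked subcell.

\paragraph{\textbf{Case 2}: $x$ is not free.}
Suppose that none of $x_0,\dots,x_{2\tau-1}$ is in a marked subcell. They are all deep, so there is $0<p<\tau$ such that $h=x_p-x_0$ satisfies $|h|\le\ell$. We have $h\ne0$, because the cycle of $F$ contains the endpoints of the strips, which are not deep.

Let $I_i$ be the strip of $x_i$. Let $q$ be the least positive integer such that, for some $i<p$, the point $x_i+qh$ is not a deep point of $I_i$. The deep points of a strip form an interval, so $q$ is found with $p$ divisions. For all $i<p$ and $0\le s\le q$ we have $x_i+sh\in I_i$; for $s=q$ this holds because $x_i+(q-1)h$ is a deep point of $I_i$. Since $F$ translates each strip, induction gives
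\[
x_{sp+i}=x_i+sh\qquad(0\le s\le q,\ 0\le i<p).
\]
All points before $x_{qp}$ are deep. So we can make an $\ell$-rigid jump from $x_0$ directly to $x_{qp}=x_0+qh$, which is in the same cell. Its duration is $q$ times the sum of the first $p$ return times. One of $x_{qp},\dots,x_{qp+p-1}$ is not deep, so fewer than $p$ further steps reach a marked subcell.

In both cases we perform $O(\tau)$ list searches. \qed
\end{proof}

Skipping a periodic stretch by a division, as in Case 2, is a standard device for tracing curves on surfaces~\cite{EN}, and such tracing was used to iterate exchanges in~\cite{Eppstein}. I and K\"oppl~\cite{IK} use an accelerated Rauzy induction to compute $O(d)$ entries of $A_f$ in $O(d\log^2N)$ time and $O(d)$ words. These algorithms process the whole exchange, whereas a query here reads $O(\tau)$ strips per level.

\begin{theorem}\label{th:exchange}
Let $f$ be a cyclic exchange of $[N]$ with at most $d\le N$ pieces. Any entry $A_f[x]$ can be computed
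\begin{enumerate}
\item[(a)] in $O(L\tau\log\tau)$ time with $O(dL)$ words; within these bounds we can also find, for any $1\le j\le L$, an $\ell_j$-rigid jump from $x$ into $Z_j$;
\item[(b)] in $O(L)$ time with $O(d\tau L)$ words;
\item[(c)] in $O(k(N/d)^{1/k})$ time with $O(kd)$ words, for any integer $k\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), apply Lemma~\ref{lem:level} level by level. The lengths $\ell_j$ decrease, so the first $j$ jumps are all $\ell_j$-rigid. After $L$ jumps we know $t$ and $y=f^t(x)\in Z_L$. The set $Z_L$ has $O(d)$ points, and we store their positions. Then $A_f[x]\equiv A_f[y]-t\pmod N$. For (b), store the shortcuts of all subcells in arrays. For (c), use (a) with $\tau=\max\{2,\lceil(N/d)^{1/(2k)}\rceil\}$. Then $L\le2k$ and $\tau\log\tau\le\tau^2\le4(N/d)^{1/k}$. \qed
\end{proof}

\begin{corollary}\label{cor:strings}
Let $S$ be a string of length $n$ that ends with a unique smallest letter and has $r$ BWT runs. For every integer $k\ge1$, a structure of $O(kr)$ words returns any entry of the suffix array of $S$, of its inverse, or of $S$ in $O(k(n/r)^{1/k})$ time.
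\end{corollary}
\begin{proof}
The LF mapping is a cyclic exchange with $r$ pieces, and $\mathit{SA}[x]=n+1-A_{\mathrm{LF}}[x]$. Apply Theorem~\ref{th:exchange}(c) to it and to its dual. The letter $S[t]$ is found from the rank of suffix $t$ by a predecessor search among the at most $r$ ranks where the first letter changes. \qed
\end{proof}

\section{Locating Paths without the Topology}

We keep the division of a query used in~\cite{GNP,Prezza}. \textbf{Count} finds the range $(a,b]$ of ranks reached by $P$. \textbf{Toehold} finds one identifier in this range, for us $\hat u_b$. \textbf{Climb} derives the other identifiers from it.

For the first step we adapt the balancing argument of~\cite{NT} to nodes with several children. The proof is in Appendix~\ref{app:count}. The set $Q$ is needed only for Theorem~\ref{th:same}.

\begin{lemma}\label{lem:count}
For every $Q\subseteq[0,n]$ there are a sorted array of keys $K\supseteq Q\cup\{0\}$ and a structure, together of $O(r+|Q|)$ words, with the following property. Given $c\in\Sigma$, $x\in[0,n]$ and a pointer to the predecessor of $x$ in $K$, it returns $g_c(x)$ and a pointer to its predecessor in $K$ in $O(\log\log_w\sigma)$ time.
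\end{lemma}

This is the last ingredient of our main result.

\begin{theorem}\label{th:main}
For every trie with $n$ nodes and $r$ XBWT runs, and every integer $k\ge1$, there is an index of $O(kr)$ words that answers locate queries in time
\[
O\big(m\log\log_w\sigma+k(n/r)^{1/k}+\occ\big).
\]
In particular, for every constant $\epsilon>0$, $O(r)$ words suffice for time $O(m\log\log_w\sigma+(n/r)^\epsilon+\occ)$.
\end{theorem}
\begin{proof}
\textbf{Count.} Start from $(0,n]$ and apply Lemma~\ref{lem:count}, with $Q=\emptyset$, to both endpoints for each letter of $P$. Stop if the resulting range $(a,b]$ is empty.

\textbf{Toehold.} Compute $\hat u_b=A_\psi[b]$ by Theorem~\ref{th:exchange}(c). By Corollary~\ref{cor:phi} we may take $d=\min\{n,5r+7\}$, which is at least $r$.

\textbf{Climb.} The inverse of an exchange has equally many pieces, so the move structure of $\phi^{-1}$ takes $O(r)$ words. One predecessor search finds the interval of $\hat u_b$ in it, in $O(\log(n/r))\subseteq O(k(n/r)^{1/k})$ time. We then obtain $\hat u_{b-1},\dots,\hat u_{a+1}$ in constant time each. \qed
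\end{proof}

With $k=\lceil\log(n/r)\rceil$ the additive term is $O(\log(n/r))$. In the same space we can avoid it, by carrying the toehold and the size of its subtree through the search (Appendix~\ref{app:same}).

\begin{theorem}\label{th:same}
There is an index of $O(r\log(n/r))$ words that answers locate queries in $O(m\log\sigma+\occ)$ time.
\end{theorem}

\begin{corollary}
For every constant integer $c\ge1$, there is an index of $O(r\log n+n/\log^cn)$ bits that answers locate queries in $O(m\log\sigma+\occ)$ time.
\end{corollary}
\begin{proof}
If $r<n/\log^{c+2}n$, use Theorem~\ref{th:same}. Otherwise use Theorem~\ref{th:main} with $k=c+2$. Its additive term is $O(\log n)=O(\log r)$, which is $O(m\log\sigma)$ when $(\sigma+1)^m>r$. For the other patterns, a table of $O(r)$ words, indexed by $P$ read in base $\sigma+1$, stores the toehold and its interval in the move structure. \qed
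\end{proof}

Our indexes never navigate the tree, but the same tools support navigation. The eight operations of~\cite{Prezza} are the following.
\begin{enumerate}
\item \emph{Child rank}: given $i$ and $c\in\out(i)$, the number of letters at most $c$ in $\out(i)$.
\item \emph{Depth} of a node.
\item \emph{Child by rank}: the $q$-th child of a node.
\item \emph{Sibling rank}: the position of a node among the children of its parent.
\item \emph{Lowest common ancestor} of two nodes.
\item \emph{Level ancestor}: the $q$-th ancestor of a node.
\item \emph{Isomorphic descendant}: given nodes $\hat u,\hat u'$ with isomorphic subtrees and a descendant $\hat v$ of $\hat u$, the corresponding descendant of $\hat u'$.
\item \emph{Isomorphic child}: given $\hat u_i$ and $q$, the position in $\out(i+1)$ of the $q$-th letter of $\out(i)$, which is assumed to occur there.
\end{enumerate}

\begin{theorem}\label{th:nav}
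For every integer $k\ge1$, a structure of $O(kr)$ words supports Operations 1--8 in $O(k^2(n/r)^{1/k}\log^2n)$ time.
\end{theorem}

The proof is in Appendix~\ref{app:nav}. The time is $O(n^\epsilon)$ with $O(r)$ words, and polylogarithmic with $O(r+r\log(n/r)/\log\log n)$ words.

One might hope to delete the additive term from Theorem~\ref{th:main} and so match the bound of~\cite{NT} for strings. This is impossible, even with a polylogarithmic factor more space (Appendix~\ref{app:lower}).

\begin{theorem}\label{th:lower}
In the cell-probe model with $\Theta(\log n)$-bit cells, every locate index of $r\log^{O(1)}n$ words needs $\Omega(\log n/\log\log n)$ probes in the worst case, even when $m\le2$ and $\occ=1$. Conversely, for every constant $\epsilon>0$, $O(r\log^{1+\epsilon}n)$ words suffice for time $O(m\log\log_w\sigma+\log n/\log\log n+\occ)$.
\end{theorem}

Thus the additive term is determined when polylogarithmic factors in space are ignored. For exactly $O(r)$ words it lies between $\log n/\log\log n$ and $(n/r)^\epsilon$ in the worst case, and closing this gap remains open.

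\appendix

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

\paragraph{\textbf{Claim.}}
With $O(r+|Q|)$ words, we can apply any $g_c$ while maintaining the predecessor in a set $K\supseteq Q\cup\{0\}$, in $O(\log\log_w\sigma)$ time.

\paragraph{\textbf{Proof.}}
Start with $B_c=\{0\}\cup\{x:(x,c)\in D\}$ and $K=Q\cup\bigcup_cB_c$. Cut $[0,n]$ into \emph{$c$-segments}, one starting at each element of $B_c$. On each of them, $g_c$ is constant or has slope one. The \emph{span} of a $c$-segment $[b,b']$ is $(g_c(b),g_c(b')]$. Each $g_c$ is monotone and $g_c(n)=g_{c+1}(0)$, so the spans of all segments of all letters are pairwise disjoint.

While the span of some $c$-segment contains $\kappa\ge3$ keys, let $y$ be the second smallest of them. Take the point $x$ of the segment with $g_c(x)=y$, and add it to $B_c$ and to $K$. To bound the number of rounds, let $\Phi$ be the sum of $\max\{0,\kappa-1\}$ over all spans. The cut replaces a span with $\kappa$ keys by spans with $1$ and $\kappa-2$ keys, which lowers $\Phi$ by 2. Adding $x$ to $K$ raises $\Phi$ by at most 1. Initially $\Phi\le|K|=O(r+|Q|)$. So the process ends after $O(r+|Q|)$ rounds, with at most two keys in every span.

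Form a string by listing, for each key $x$ in increasing order, the letters $c$ with $x\in B_c$. Store it with rank support. Each key stores the length of the prefix contributed by itself and the smaller keys. Each $c$-segment stores its start $b$, its slope, $g_c(b)$, and a pointer to the predecessor of $g_c(b)$.

Given the predecessor of $x$, one rank query counts the elements of $B_c$ that are at most $x$. This identifies the $c$-segment of $x$ and gives $g_c(x)$. The predecessor of $g_c(x)$ is at most two keys beyond the stored pointer. \qed

\section{Proof of Theorem~\ref{th:same}}\label{app:same}

\paragraph{\textbf{Claim.}}
Locate queries take $O(m\log\sigma+\occ)$ time with $O(r\log(n/r))$ words.

\paragraph{\textbf{Proof.}}
If $\sigma>n/r$, use Theorem~\ref{th:main} with $k=\lceil\log(n/r)\rceil$. So assume $\sigma\le n/r$. We use the distinction between heavy and light children~\cite{ST}, storing light sizes and obtaining heavy sizes by subtraction.

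Build a balanced binary tree over $\Sigma$, whose vertices are intervals $J$ of letters. Let $U(i,J)$ be the set of trie nodes in the subtrees of those children of $\hat u_i$ whose label is in $J$. Its \emph{weight} is $W(i,J)=|U(i,J)|$. Of the two halves of an internal vertex $J$, the one of smaller weight is \emph{light at $i$}; ties go to the left half. Let $H_J(i)$ be the pair formed by the light half and its weight.

\paragraph{\textbf{Number of changes.}}
We show that $H_J(i)\ne H_J(i+1)$ for only $O(r\log(n/r))$ pairs $(i,J)$. There are $O(|D|\log\sigma)$ pairs with $\out(i)\cap J\ne\out(i+1)\cap J$, which is within the bound.

Consider any other change. Some half $J'$ of $J$ is light at $i$ or at $i+1$ and has $W(i,J')\ne W(i+1,J')$. This is clear if the light half stays the same. Otherwise each half is light at one of the two ranks, and they cannot both keep their weight. The forests $U(i,J')$ and $U(i+1,J')$ have the same root labels but different sizes. Hence some string starting with a letter of $J'$ leads from $\hat u_i$ and $\hat u_{i+1}$ to two nodes with different sets of outgoing labels. These nodes have consecutive ranks $p,p+1$, with $(p,c)\in D$ for some $c$. Call the at most $4r$ nodes of such ranks \emph{witnesses}. We charge the change to $(i,J')$ if $J'$ is light at $i$, and to $(i+1,J')$ otherwise. A pair is charged at most twice, and the forest of a charged pair contains a witness.

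The pairs with nonempty forests form a tree, obtained by expanding each trie node into the binary tree over $\Sigma$. Incomparable pairs have disjoint forests. A light pair has at most half the weight of each proper ancestor. So the charged pairs with weight in $[s,2s)$ have disjoint forests, and there are at most $\min\{4r,n/s\}$ of them. Summing over $s=1,2,4,\dots$ gives $O(r\log(n/r))$.

\paragraph{\textbf{Structure.}}
Store each function $H_J$ as the sorted list of its changes, and apply fractional cascading~\cite{CG} to this binary tree of lists. This takes linear space and produces an augmented list at the root. From the predecessor of $i$ in that list, the predecessors of $i$ in the lists along a root-to-leaf path are found in constant time each.

We also \emph{sample} the $r$ nodes whose incoming edge is the last of a run, storing their identifiers and subtree sizes. Apply Lemma~\ref{lem:count} with $Q$ consisting of the augmented root list and the sampled ranks. Each key of $K$ points to its predecessor in the root list and to its sample, if it has one. The total space is $O(r\log(n/r))$ words.

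\paragraph{\textbf{Query.}}
During the search we maintain $\hat u_b$ and the size of its subtree, where $(a,b]$ is the current nonempty range. Initially $b=n$, which is sampled. Let $c$ be the next letter, suppose the new range is nonempty, and let $b'=g_c(b)$. If $b'$ is sampled, we read the two values. Otherwise $c\in\out(b)$, since if not, the last $c$-edge leaving a rank below $b$ would end a run and $b'$ would be sampled.

In this case we descend from $\Sigma$ to $\{c\}$. The weight $W(b,\Sigma)$ is the subtree size of $\hat u_b$ minus one. At a vertex $J$, the values $W(b,J)$ and $H_J(b)$ give the weights of both halves. Whenever we enter a right half, we add the weight of the left half to a counter $z$. At the leaf, $\hat u_{b'}=\hat u_b+1+z$, and its subtree has size $W(b,\{c\})$. Each letter thus costs $O(\log\sigma)$ time.

Finally we climb as in Theorem~\ref{th:main}. The initial predecessor search takes $O(\log\log n)$ time, which is $O(m\log\sigma)$ when $(\sigma+1)^m>\log n$. For the other patterns we tabulate its result, in $O(\log n)\subseteq O(r\log(n/r))$ words. \qed

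\section{Proof of Theorem~\ref{th:nav}}\label{app:nav}

\paragraph{\textbf{Claim.}}
Operations 1--8 take $O(k^2(n/r)^{1/k}\log^2n)$ time with $O(kr)$ words.

\paragraph{\textbf{Proof.}}
The dual $e^*$ acts on the positions of the parentheses sequence. It maps each position to one holding the same kind of parenthesis, except for the two positions $A_e[n]$ and $A_e[2n]$. We make each of these a piece of its own. Apply Theorem~\ref{th:exchange}(a) to $\psi$, $\phi$, $e$ and $e^*$, with $r\le d=O(r)$ and $\tau=\max\{2,\lceil(2n/r)^{1/(3k)}\rceil\}$. Then $L\le3k$, and the space is $O(kr)$ words. In time $T=O(k\tau\log\tau)$ we can convert between the rank of a node, its identifier, and the positions of its parentheses.

\paragraph{\textbf{Local operations.}}
The depth of $\hat u_i$ is $2\hat u_i-1-A_e[i]$. The isomorphic descendant is $\hat u'+\hat v-\hat u$. The number of letters at most $c$ in $\out(i)$ equals the number of runs of such letters starting at or before $i$, minus the number ending before $i$. These are planar dominance counts on $r$ points, which take $O(r)$ words and $O(\log r)$ time~\cite{Chazelle}. This gives the child rank, and a binary search over $c$ gives the $q$-th letter of $\out(i)$. The edges of each run lead to an interval of ranks, and these $r$ intervals partition $[2,n]$. So a binary search over the runs gives the rank of a $c$-child, or the incoming label and the rank of the parent. Operations 1--4, 7 and 8 follow in $O(T+\log^2n)$ time.

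\paragraph{\textbf{Ancestors.}}
Let $E(t)$ be the number of opening minus closing parentheses among the first $t$. It is the depth of the node at position $t$, plus one if that parenthesis is an opening one. So it costs $O(T)$ time. If two nodes open at positions $x\le y$, their lowest common ancestor has depth $\min_{x\le t\le y}E(t)-1$. If a node opens at $x$, its ancestor at depth $q\ge1$ opens just after the largest $t<x$ with $E(t)\le q$. By binary search, Operations 5 and 6 reduce to $O(\log n)$ range minimum queries on $E$.

\paragraph{\textbf{Range minima.}}
We use the levels built for $e^*$. An interval moved by an $\ell$-rigid jump avoids the two singleton pieces, so it is moved to an identical string of parentheses. Hence, for such a jump from $x$ to $y$ with $[x-\ell,x+\ell]\subseteq[2n]$,
\begin{equation}\label{eq:excess}
E(x+h)-E(x)=E(y+h)-E(y)\qquad(|h|\le\ell).
\end{equation}
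For $1\le j<L$ let $\beta_j=\lfloor\ell_j/2\rfloor$. For each multiple $v$ of $\beta_j$ such that $[v,v+\beta_j)$ meets $Z_j$, store the position of a minimum of $E$ in $[v,v+2\beta_j)\cap[2n]$. This takes $O(r)$ words per level.

A \emph{level-$j$ probe} at $x$ makes an $\ell_j$-rigid jump to some $y\in Z_j$. It reads the position stored for the $v$ with $y\in[v,v+\beta_j)$, shifts it by $x-y$, and evaluates $E$ there. By~\eqref{eq:excess}, in $O(T)$ time it returns the minimum of $E$ on an interval $V$ with
\[
[x,x+\beta_j]\subseteq V\subseteq[x-\ell_j,x+\ell_j],
\]
provided the last interval lies in $[2n]$.

A balanced tree over the minima of the $O(r)$ level-0 cells handles the whole cells of a query range in $O(\log n)$ time. At most two ranges remain, each inside one cell. We sweep such a range $[a,b]$ from the left. At position $x$, let $\delta=\min\{x-a,b-x\}<\ell_0$. If $\delta<\tau$, evaluate $E(x)$ and advance by one. Otherwise take the $j$ with $\ell_j\le\delta<\ell_{j-1}$, make a level-$j$ probe, and advance by $\beta_j+1>\ell_j/2$. The intervals examined lie in $[a,b]$ and cover it. Level-$j$ probes occur only within distance $\tau\ell_j$ of $a$ or $b$, so there are $O(\tau)$ of them. A range minimum therefore costs $O(k\tau T+\log n)=O(k^2\tau^3+\log n)$ time. Since $\tau^3=O((n/r)^{1/k})$, the claim follows. \qed

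\section{Proof of Theorem~\ref{th:lower}}\label{app:lower}

\paragraph{\textbf{Claim.}}
In $r\log^{O(1)}n$ words, an additive term $\log n/\log\log n$ is necessary and sufficient.

\paragraph{\textbf{Proof.}}
P\u{a}tra\c{s}cu~\cite{Pat07,Pat11} proved the following for cells of $\Theta(\log M)$ bits. A static structure of $M\log^{O(1)}M$ cells that stores $M$ points of $[M]^2$, and counts those dominated by a query point, needs $\Omega(\log M/\log\log M)$ probes. We may assume that the points are $(x_y,y)$ for $y\in[M]$, since passing to ranks in the second coordinate costs $O(M)$ cells and one probe.

Take the letters $a_1<\dots<a_M<b_1<\dots<b_{M+1}<z$. Build the trie of the strings $a_xb_y$, for all $x\in[M]$ and $y\in[M+1]$, and of the strings $a_xb_yz$, for all $y\in[M]$ and $x\ge x_y$. The co-lexicographic order lists the root, then the nodes $a_x$, then the nodes $a_xb_y$ sorted by $(y,x)$, and then the nodes entered by $z$. Each $a_x$ and each $b_y$ has one run, and $z$ has at most $M$ runs. So $r=\Theta(M)$ and $n=\Theta(M^2)$.

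The patterns $a_x$ and $a_xb_{y+1}$ reach one node each. The difference between the two identifiers is
\[
y+1+|\{y'\le y:x_{y'}\le x\}|.
\]
Two locate queries thus answer a dominance query, which proves the lower bound.

For the upper bound, repeat the proof of Theorem~\ref{th:main} with two changes. Find the toehold by Theorem~\ref{th:exchange}(b) with $\tau=1+\lceil\log^\epsilon n\rceil$, and start the climb with the $O(\log\log n)$-time predecessor search. \qed

\section{Relation with Random Access on Strings}\label{app:access}

\begin{proposition}
Suppose that level ancestor queries on tries can be answered in $O(r)$ words and polylogarithmic (respectively, $n^{o(1)}$) time. Then so can random access queries on strings with $r$ BWT runs.
\end{proposition}
\begin{proof}
Let $S$ be a string whose set of letters is $[\sigma]$ and whose BWT has $r$ runs. The path spelling the reverse of $S$ is a trie with $O(r)$ runs. Under each path node with outgoing letter $c$, hang a chain of $c$ edges labeled with a new letter $c'$. All new letters are smaller than all old ones. The resulting trie has $O(|S|^2)$ nodes.

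In co-lexicographic order the chain nodes come directly after the root, so at most one old run is split. On path nodes, $c'$ leaves exactly the nodes that $c$ leaves. Among the nodes entered by $c'$, those in the chain of the root come first, from top to bottom. The others follow by decreasing distance from the path. The leaves among these nodes are therefore consecutive, and $c'$ has at most two further runs. In total there are $O(r)$ runs.

The last node in pre-order is the end of the path, so one level ancestor query gives the path node at any depth. The identifiers of two consecutive path nodes differ by $c+1$, where $c$ is the letter between them. Two queries thus return any letter of $S$. \qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} Belazzougui, D., C\'aceres, M., Gagie, T., Gawrychowski, P., K\"arkk\"ainen, J., Navarro, G., Ord\'o\~nez, A., Puglisi, S.J., Tabei, Y.: Block trees. J. Comput. Syst. Sci. 117 (2021)
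\bibitem{BN} Belazzougui, D., Navarro, G.: Optimal lower and upper bounds for representing sequences. ACM Trans. Algorithms 11(4) (2015)
\bibitem{CT} Carfagna, L., Tosoni, C.: New entropy measures for tries with applications to the XBWT. arXiv:2512.11618 (2025)
\bibitem{Chazelle} Chazelle, B.: A functional approach to data structures and its use in multidimensional searching. SIAM J. Comput. 17(3) (1988)
\bibitem{CG} Chazelle, B., Guibas, L.J.: Fractional cascading: I. A data structuring technique. Algorithmica 1 (1986)
\bibitem{DK} Duyster, A., Kociumaka, T.: Random access in grammar-compressed strings: optimal trade-offs in almost all parameter regimes. arXiv:2602.10864 (2026)
\bibitem{Eppstein} Eppstein, D.: The complexity of iterated reversible computation. TheoretiCS 2 (2023)
\bibitem{EN} Erickson, J., Nayyeri, A.: Tracing compressed curves in triangulated surfaces. Discrete Comput. Geom. 49 (2013)
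\bibitem{XBW} Ferragina, P., Luccio, F., Manzini, G., Muthukrishnan, S.: Compressing and indexing labeled trees, with applications. J. ACM 57(1) (2009)
\bibitem{Gagie} Gagie, T.: $r$-indexing Wheeler graphs. arXiv:2101.12341 (2021)
\bibitem{GNP} Gagie, T., Navarro, G., Prezza, N.: Fully functional suffix trees and optimal text searching in BWT-runs bounded space. J. ACM 67(1) (2020)
\bibitem{IK} I, T., K\"oppl, D.: Monotone enumeration of minimal unique substrings in compressed space. arXiv:2612.07135 (2026)
\bibitem{NT} Nishimoto, T., Tabei, Y.: Optimal-time queries on BWT-runs compressed indexes. In: ICALP (2021)
\bibitem{Pat07} P\u{a}tra\c{s}cu, M.: Lower bounds for 2-dimensional range counting. In: STOC (2007)
\bibitem{Pat11} P\u{a}tra\c{s}cu, M.: Unifying the landscape of cell-probe lower bounds. SIAM J. Comput. 40(3) (2011)
\bibitem{Prezza} Prezza, N.: On locating paths in compressed tries. In: SODA (2021). arXiv:2004.01120
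\bibitem{Rauzy} Rauzy, G.: \'Echanges d'intervalles et transformations induites. Acta Arith. 34 (1979)
\bibitem{ST} Sleator, D.D., Tarjan, R.E.: A data structure for dynamic trees. J. Comput. Syst. Sci. 26(3) (1983)
\bibitem{Willard} Willard, D.E.: Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. Inf. Process. Lett. 17(2) (1983)
\end{thebibliography}

\end{document}
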